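\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fd}{\mathfrak d}
\newcommand{\eps}{\varepsilon}
\newcommand{\pq}{{\fp\to\fq}}
\newcommand{\dd}{\mathrm d}
\newcommand{\tp}[1]{{}^{\mathrm t}\!#1}
\newcommand{\cN}{\mathcal N}
\newcommand{\step}[1]{\medskip\noindent\emph{$\triangleright$ #1.}}

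\begin{document}

\title[Sharp estimates for quadratic evolution equations]{Sharp gains of integrability and smoothing effects for quadratic evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact short-time order of the norm of $e^{-tq^w}$ from $L^\fp(\R^n)$ to $L^\fq(\R^n)$, for every accretive quadratic operator $q^w$ and all $1\le\fp,\fq\le\infty$, with no assumption on the singular space. The norm is either infinite or comparable to a power of $t$, and the exponent is an explicit function of $\fp$, $\fq$ and three invariants of $q$. We obtain matching upper and lower bounds for all the phase space derivatives of the semigroup as well. This sharpens and extends estimates of White and of Alphonse and Bernier. As consequences, we list the six possible regions of boundedness, and we characterize the quadratic semigroups which stay bounded on $L^\fp$, $\fp\neq2$, as $t\to0$.
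\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $q$ be a complex-valued quadratic form on $\R^{2n}$ with $\Re q\ge0$, and let $q^w$ be its Weyl quantization. The equation
$$\partial_tu+q^w(x,D_x)u=0,\qquad t\ge0,\ x\in\R^n,\qquad D_x=-i\nabla,$$
is solved by a contraction semigroup $(e^{-tq^w})_{t\ge0}$ on $L^2(\R^n)$, see \cite{Hor95}. Its solutions can be smoother and more integrable than their initial data even when $\Re q$ is very degenerate, because the skew-adjoint part of $q^w$ spreads the dissipation to other directions. The purpose of this paper is to measure these effects exactly in Lebesgue spaces.

Let $Q$ be the symmetric matrix of $q$ and let $F=JQ$ be its Hamilton map, where $J(x,\xi)=(\xi,-x)$. We set $S_{-1}=\R^{2n}$ and
$$S_k=\bigcap_{j=0}^k\Ker\big((\Re Q)(\Im F)^j\big)\subset\R^{2n},\qquad S=\bigcap_{k\ge0}S_k,\qquad V=\{0\}\times\R^n.$$
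The space $S$ is the \emph{singular space} of Hitrik and Pravda-Starov \cite{HP09}. The \emph{global index} $k_0$ is the smallest $k\ge0$ such that $S_k=S$. In $L^2$, the short-time smoothing effects were described in terms of the spaces $S_k$ by Hitrik, Pravda-Starov and Viola \cite{HPV17} when $S=\{0\}$, and by Alphonse and Bernier \cite{AB21a} in general.

Less is known in the other Lebesgue spaces. For $S=\{0\}$ and $\fp\le\fq$, White \cite{Whi22} proved that $1\lesssim\|e^{-tq^w}\|_{L^\fp\to L^\fq}\lesssim t^{-(2k_0+1)n}$ for small $t$. Alphonse and Bernier \cite{AB21b} then showed that $e^{-tq^w}$ is bounded for all $\fp\le\fq$ if and only if $S\cap V=\{0\}$, that is, if and only if $S$ lies in the graph of a real matrix $G$. Their main estimate \cite[Theorem 1.7]{AB21b} states that, for $0<t\le1$,
\begin{equation}\label{eq:AB}
\big\|(\langle Gx\rangle+\langle\tp Gx\rangle)^{-m}\dd^m(e^{-tq^w}u)\big\|_{L^\fq}\le\frac{C^{1+m}\sqrt{m!}}{t^{(k_0+\frac12)m+c_{\fp,\fq}}}\,\|u\|_{L^\fp},
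\end{equation}
with an exponent which can be written as
$$c_{\fp,\fq}=\frac n2\,\delta+nk_0\max(\delta,1-\delta),\qquad\delta=\frac1\fp-\frac1\fq.$$
To our knowledge, this is the best general bound available. The unitary case $\Re q=0$ is covered by Giacchi's classification of the metaplectic operators which are bounded between Lebesgue spaces \cite{Gia24}, and bounds in modulation spaces can be found in \cite{GRT26}.

The exponent $c_{\fp,\fq}$ is not sharp in general. For the Kolmogorov equation $\partial_tu=v\partial_xu+\partial_v^2u$, it equals $\delta+2\max(\delta,1-\delta)$, while the explicit kernel gives $2\delta$. In fact, no function of $n$, $k_0$, $\fp$ and $\fq$ can be the sharp exponent for every $q$. The forms $\xi^2+ix^2$ and $x^2+i\xi^2$ both have $S=\{0\}$ and $k_0=1$, but we shall see that the norms of their semigroups on $L^1(\R)$ are of order $1$ and $t^{-1}$ respectively.

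\subsection{Main results}
Throughout the paper, $q$ is an arbitrary complex-valued quadratic form on $\R^{2n}$ with $\Re q\ge0$. We denote by $\kappa_{12}(t)$ the upper right $n\times n$ block of
$$\kappa_t=e^{-2itF},$$
and we call a subspace of $\R^{2n}$ \emph{stable} if $\Im F$ maps it into itself. For instance, $S$ is stable. We begin with two qualitative consequences of our estimates.

\begin{theorem}\label{thm:region}
For all $t>0$ small enough, the pairs $(\fp,\fq)\in[1,\infty]^2$ for which $e^{-tq^w}$ is bounded from $L^\fp(\R^n)$ to $L^\fq(\R^n)$ are exactly the following ones.
$$\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l}
S=\{0\}&\text{all pairs}\\
S\cap V=\{0\}\neq S&\fp\le\fq\\
\{0\}\neq S\subset V&\fp\ge\fq\\
S\cap V\text{ stable and }\{0\}\neq S\cap V\neq S&\fp=\fq\\
S\cap V\text{ not stable and }\det\kappa_{12}\not\equiv0\quad&\fp\le2\text{ and }\fq=\fp'\\
S\cap V\text{ not stable and }\det\kappa_{12}\equiv0&\fp=\fq=2
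\end{array}$$
\end{theorem}

The boundedness for $\fp\le\fq$ in the first two lines is due to \cite{Whi22,AB21b}. When $\Re q=0$, only the last three lines occur, in agreement with \cite{Gia24}. In the next statement, $\sigma(X,X')=JX\cdot X'$ is the symplectic form.

\begin{theorem}\label{thm:wellposed}
The following assertions are equivalent:
\begin{enumerate}
\item[$(i)$] $\sup_{0<t\le1}\|e^{-tq^w}\|_{L^\fp\to L^\fp}<\infty$ for some $\fp\neq2$;
\item[$(ii)$] $\sup_{0<t\le1}\|e^{-tq^w}\|_{L^\fp\to L^\fp}<\infty$ for all $1\le\fp\le\infty$;
\item[$(iii)$] for all $j,k\ge0$, $X\in V\cap S_{j-1}$ and $X'\in V\cap S_{k-1}$, we have
$$\sigma\big((\Im F)^mX,X'\big)=0,\qquad0\le m\le j+k.$$
\end{enumerate}
\end{theorem}

The quantitative statement involves three invariants of $q$. For a subspace $E\subset\R^{2n}$, we define the weighted dimension
$$\fd(E)=\sum_{k=0}^{k_0}(2k+1)\big(\dim(E\cap S_{k-1})-\dim(E\cap S_k)\big).$$
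Let $r$ be the generic rank of the analytic matrix $\kappa_{12}(t)$, and let $\nu$ be the smallest order of vanishing at $t=0$ of its $r\times r$ minors ($\nu=0$ if $r=0$). When $r=n$, which is the case if $S\cap V=\{0\}$, the integer $\nu$ is simply the order of vanishing of $\det\kappa_{12}$. We set
$$\renewcommand{\arraystretch}{1.2}
\begin{array}{lll}
\mu_+=\nu&\text{if }r=n,&\mu_+=\infty\text{ otherwise},\\
\mu_0=\fd(V)-\nu&\text{if }S\cap V\text{ is stable},\quad&\mu_0=\infty\text{ otherwise},\\
\mu_-=\fd(\R^{2n})-\fd(V)\quad&\text{if }S\subset V,&\mu_-=\infty\text{ otherwise}.
\end{array}$$
We shall see that $\mu_0\ge0$. For $1\le\fp,\fq\le\infty$, let $\delta_\pm=\max(\pm\delta,0)$ and
$$\omega=\big|1-\tfrac1\fp-\tfrac1\fq\big|\ \text{ if }\fp\le\fq,\qquad\omega=2\operatorname{dist}\big(\tfrac12,\big[\tfrac1\fp,\tfrac1\fq\big]\big)\ \text{ if }\fp\ge\fq.$$
With the convention $0\cdot\infty=0$, the sharp exponent is
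\begin{equation}\label{eq:alpha}
\alpha_{\fp,\fq}=\tfrac12\big(\mu_+\,\delta_++\mu_0\,\omega+\mu_-\,\delta_-\big)\in[0,\infty].
\end{equation}
Finally, for $Y=(x_0,\xi_0)\in\R^{2n}$, we write $Y^w=x_0\cdot x+\xi_0\cdot D_x$. As in \cite{HPV17,AB21a}, the index $k_Y$ is the smallest $k\ge0$ such that $Y\perp S_k$. We set $k_Y=\infty$ if $Y\notin S^\perp$. Our main result is the following one, in which $t^{-\infty}=\infty$ means that the operator is unbounded.

\begin{theorem}\label{thm:main}
There exist $C>1$ and $t_0\in(0,1)$ such that for all $1\le\fp,\fq\le\infty$ and $0<t\le t_0$,
\begin{equation}\label{eq:main0}
C^{-1}\,t^{-\alpha_{\fp,\fq}}\le\|e^{-tq^w}\|_{L^\fp\to L^\fq}\le C\,t^{-\alpha_{\fp,\fq}}.
\end{equation}
More generally, given a finite set $\mathcal Y\subset\R^{2n}\setminus\{0\}$, one can choose $C$ so that, for all $m\ge0$ and $Y_1,\dots,Y_m\in\mathcal Y$,
\begin{equation}\label{eq:main}
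\frac{C^{-1-m}\sqrt{m!}}{t^{k_{Y_1}+\dots+k_{Y_m}+\frac m2+\alpha_{\fp,\fq}}}\le\big\|Y_1^w\cdots Y_m^we^{-tq^w}\big\|_{L^\fp\to L^\fq}\le\frac{C^{1+m}\sqrt{m!}}{t^{k_{Y_1}+\dots+k_{Y_m}+\frac m2+\alpha_{\fp,\fq}}}.
\end{equation}
\end{theorem}

This yields the following improvement of \eqref{eq:AB}. When $S\cap V=\{0\}$, we denote by $k_V\le k_0$ the smallest $k\ge0$ such that $S_k\cap V=\{0\}$. It is also the smallest $k$ for which $S_k$ lies in the graph of a matrix.

\begin{corollary}\label{cor:local}
Assume that $S_k\subset\{(x,Gx)\ |\ x\in\R^n\}$ for some $0\le k\le k_0$ and some real matrix $G$. There is $C>1$ such that for all $\fp\le\fq$ (all $\fp,\fq$ if $S=\{0\}$), $m\ge0$, $0<t\le1$ and $u\in L^\fp(\R^n)$,
\begin{equation}\label{eq:local}
\big\|\langle Gx\rangle^{-m}\dd^m(e^{-tq^w}u)\big\|_{L^\fq}\le\frac{C^{1+m}\sqrt{m!}}{t^{(k+\frac12)m+\alpha_{\fp,\fq}}}\,\|u\|_{L^\fp}.
\end{equation}
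Conversely, for each $m$ and all small $t$, the supremum of the left-hand side over $\|u\|_{L^\fp}\le1$ is at least $c_mt^{-(k_V+\frac12)m}$, with $c_m>0$. It is at least $c_mt^{-(k_V+\frac12)m-\alpha_{\fp,\fq}}$ if $\fp\le\fq$ and either $\frac1\fp+\frac1\fq\le1$ or $\mu_0=0$.
\end{corollary}

\begin{remark}
Let $S\cap V=\{0\}$ and $\fp\le\fq$. We have $n\le\nu\le\fd(V)\le n(2k_V+1)$ and $\omega\le1-\delta$, so that
$$\alpha_{\fp,\fq}=\frac\nu2\,\delta+\frac{\fd(V)-\nu}2\,\omega\le\frac n2\,\delta+nk_V\max(\delta,\omega)\le c_{\fp,\fq}.$$
Hence \eqref{eq:local} implies \eqref{eq:AB}. Interpolating \eqref{eq:AB} with the contraction property in $L^2$ would only replace $1-\delta$ by $\omega$ in $c_{\fp,\fq}$, which is still not sharp for the Kolmogorov equation.
\end{remark}

\begin{remark}
If $q|_V$ is non-degenerate, then $r=\nu=n$. If $\Im q|_V=0$, then $V$ is stable, assertion $(iii)$ of Theorem \ref{thm:wellposed} holds, and $\nu=\fd(V)$. These two observations give the following values, where $\eta$ is the variable dual to $v$.
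$$\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|ccc}
q&n&\mu_+&\mu_0&\mu_-\\\hline
\xi^2+ix^2&1&1&0&3\\
x^2+i\xi^2&1&1&2&1\\
i\xi^2\ \text{ (Schr\"odinger)}&1&1&\infty&\infty\\
\eta^2-iv\xi\ \text{ (Kolmogorov)}&2&4&0&\infty\\
\eta^2+v^2+i(v\xi-x\eta)\ \text{ (Kramers--Fokker--Planck)}&2&4&0&4
\end{array}$$
\end{remark}

\subsection{Heuristic}
Up to a regularization, $e^{-tq^w}$ has a complex Gaussian kernel. After changes of variables, such a kernel behaves like a direct sum of $W$ copies of the operator with kernel $e^{iMx\cdot y}$ on the unit ball, for some real matrix $M$. The oscillation cuts this ball into $N$ cells. In Section \ref{sec:Gauss}, we show that the two numbers $N$ and $W$ determine all the Lebesgue norms. The upper bounds follow from the $TT^*$ method and interpolation. The lower bounds follow from the classical device of summing cells with random signs.

The number $N$ is awkward to compute directly, but it can be recovered from the fact that the $L^2$ norm of $e^{-tq^w}$ is close to $1$. What remains are three determinants attached to the flow $\kappa_t$, which we study in Sections \ref{sec:flow} and \ref{sec:gains}. Two of them are determinants of a Gramian. Its short-time expansion is of a type well known in control theory \cite{Sei88} and for Kolmogorov operators \cite{LP94}; see also \cite[Theorem 2.2]{AB21a}.

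Derivatives multiply the kernel by a polynomial. We prove that, up to a factor $C^{1+m}$, this has the same effect on all the Lebesgue norms. The reason is that a linear term in the exponent can be absorbed by real phase space translations, an idea used in $L^2$ by Viola \cite{Vio17}. In Section \ref{sec:smooth}, the upper bound in \eqref{eq:main} is thus reduced to the case $\fp=\fq=2$, which is \cite[Theorem 2.6]{AB21a}.

\subsection{Further discussions}
The approach through Gaussian kernels is discussed in \cite[Section 1.4]{AB21b}, where it is set aside in favour of a splitting formula. One obstacle pointed out there is that the kernel has algebraic properties which have to be identified. The property we need is identity \eqref{eq:phase} below. Lieb \cite{Lie90} proved that, in a large range of exponents, the norm of a Gaussian kernel can be computed on Gaussian functions. We do not use this theorem: Theorem \ref{thm:Gauss} loses a dimensional constant, but it is explicit and covers all exponents. When $S\cap V=\{0\}$, it applies to $e^{-tq^w}$ for every $t>0$, see Remark \ref{rem:alltimes}.

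Theorem \ref{thm:main} gives orders of magnitude and not best constants. In the weighted estimate \eqref{eq:local} with $k=k_V$, the coefficient of $m$ is always optimal, but we claim the optimality of the term $\alpha_{\fp,\fq}$ only in the cases listed in Corollary \ref{cor:local}. The unweighted estimate \eqref{eq:main} is sharp in all cases.

\subsection{Notations}
\begin{enumerate}
\item For a continuous operator $A:\mathscr S(\R^n)\to\mathscr S'(\R^n)$, the norm $\|A\|_\pq=\|A\|_{L^\fp\to L^\fq}\in[0,\infty]$ is the supremum of $|\langle Au,v\rangle|$ over $u,v\in\mathscr S(\R^n)$ with $\|u\|_{L^\fp},\|v\|_{L^{\fq'}}\le1$. For the operators considered here, the bounds extend to $u\in L^\fp$ by truncation and regularization.
\item The product $x\cdot y$ is bilinear on $\C^n$, and $|\cdot|$ is the Hermitian norm. Real subspaces are complexified when needed, and $V$ is identified with $\R^n$. Determinants of Hermitian forms are taken in orthonormal bases.
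\item We write $a\asymp b$ if $a\lesssim b\lesssim a$. The constants depend only on $n$ in Section \ref{sec:Gauss}. Elsewhere they may depend on $q$, $G$ and $\mathcal Y$, but not on $t$, $\eps$, $\fp$, $\fq$ or $m$. The time $t_0$ is decreased finitely many times.
\item We set $\theta=\min(\frac1{\fp'},\frac1\fq,\frac12)$, so that $\omega=1-\delta_+-2\theta$. We use the convention $\infty^0=1$.
\end{enumerate}

\section{Integral transforms with Gaussian kernels}\label{sec:Gauss}

We denote by $T_K$ the operator with kernel $K(x,y)$. In this section,
\begin{equation}\label{eq:K}
K=c\,e^{i\phi},\qquad\phi(x,y)=\tfrac12A_1x\cdot x+Bx\cdot y+\tfrac12A_2y\cdot y,
\end{equation}
where $c\neq0$ and $A_1,A_2,B$ are complex matrices, $A_1$ and $A_2$ being symmetric. We assume that $\Im\phi\ge0$ on $\R^{2n}$ and that $\Im A_1$ and $\Im A_2$ are positive-definite. We set $a_j=\det\Im A_j$ and
$$N=\det\big(I+(\Im A_1)^{-1}\,\tp(\Re B)(\Im A_2)^{-1}\Re B\big)^{\frac12},\qquad W=\Big(\frac{a_1a_2}{\det\Im\phi''}\Big)^{\frac12}\in[1,\infty].$$

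\begin{theorem}\label{thm:Gauss}
For all $1\le\fp,\fq\le\infty$, we have
$$\|T_K\|_\pq\asymp|c|\,a_1^{-\frac1{2\fq}}\,a_2^{-\frac1{2\fp'}}\,N^{-\theta}\,W^{\delta_-}.$$
\end{theorem}

\begin{proof}
We reduce the kernel to a normal form, and then prove the two inequalities.

\step{Step 1: Normal form} Multiplications by functions of modulus one are isometries, so we may assume that $\Re A_j=0$. Replacing $x$ by $(\Im A_1)^{-1/2}x$ and $y$ by $(\Im A_2)^{-1/2}y$ produces the factor $a_1^{-1/(2\fq)}a_2^{-1/(2\fp')}$ and does not change $N$ or $W$. After a singular value decomposition of $-\Im B$, we are left with
$$K(x,y)=\exp\big(-\tfrac12|x|^2-\tfrac12|y|^2+\Sigma x\cdot y+iMx\cdot y\big),$$
where $M$ is real and $\Sigma=\operatorname{diag}(s_1,\dots,s_n)$ with $0\le s_l\le1$. Here
$$N=\det(I+\tp MM)^{\frac12},\qquad W\asymp\prod_l(1-s_l)^{-\frac12},$$
and we have to prove that $\|T_K\|_\pq\asymp N^{-\theta}W^{\delta_-}$.

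\step{Step 2: Upper bound for $\fp\le\fq$} The function $|K|$ is bounded by $e^{-|y-\Sigma x|^2/2}$ and by $e^{-|x-\Sigma y|^2/2}$. The norms $1\to1$, $1\to\infty$ and $\infty\to\infty$ are therefore $\lesssim1$. The kernel of $T_KT_K^*$ is
$$\pi^{\frac n2}\exp\big(-\tfrac12|x|^2-\tfrac12|x'|^2+\tfrac14\zeta\cdot\zeta\big),\qquad\zeta=\Sigma(x+x')+iM(x-x').$$
Its modulus is at most $\pi^{n/2}\exp(-\frac14|x-x'|^2-\frac14|M(x-x')|^2)$, so Young's inequality gives $\|T_K\|_{2\to2}^2\lesssim N^{-1}$. In the coordinates $(\frac1\fp,\frac1\fq)$, the region $\fp\le\fq$ is the union of the two triangles with vertices $(\frac12,\frac12)$, $(1,0)$ and either $(1,1)$ or $(0,0)$. Since $\theta$ is affine on each of them, the Riesz--Thorin theorem gives $\|T_K\|_\pq\lesssim N^{-\theta}$.

\step{Step 3: Upper bound for $\fp>\fq$} We may assume that $W<\infty$. Write
$$K(x,y)=\rho(x)K'(x,y)\rho(y),\qquad\rho(x)=e^{-\frac14(I-\Sigma)x\cdot x}.$$
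The kernel $K'$ satisfies the assumptions of this section, with $\Im A_1=\Im A_2=\frac12(I+\Sigma)$ and $\Re B=M$. As $\frac12I\le\frac12(I+\Sigma)\le I$, its parameters satisfy $a_j'\asymp1$ and $N'\asymp N$. Let $\fr$ be the point of $[\fq,\fp]$ closest to $2$. Then $\min(\frac1\fr,\frac1{\fr'})=\theta$, so $\|T_{K'}\|_{\fr\to\fr}\lesssim N^{-\theta}$ by Steps 1 and 2. Since $\|\rho\|_{L^s}\asymp W^{1/s}$ for $1\le s\le\infty$, H\"older's inequality yields
$$\|T_K\|_\pq\lesssim W^{\frac1\fq-\frac1\fr}\,N^{-\theta}\,W^{\frac1\fr-\frac1\fp}=N^{-\theta}W^{\delta_-}.$$

\step{Step 4: Lower bound} Transposition preserves the normal form and changes $(\fp,\fq)$ into $(\fq',\fp')$, without changing $N$, $W$, $\theta$ or $\delta$. We may thus assume that $\theta=\frac1{\fp'}$ or $\theta=\frac12$.

If $\fp\le\fq$, let $\mathcal J=\{0\}$. If $\fp>\fq$, let $\mathcal J$ be the set of the points $j\in(2\mathbb Z)^n$ such that $(1-s_l)j_l^2\le1$ for all $l$, so that $\#\mathcal J\asymp W$. When $W=\infty$, we take instead an arbitrarily large finite subset of it. The open balls $B_j$ of radius $1$ centred at the points $j\in\mathcal J$ are disjoint. Since
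$$-2\log|K(x,y)|=(I-\Sigma)x\cdot x+(I-\Sigma)y\cdot y+\Sigma(x-y)\cdot(x-y),$$
we have $|K|\gtrsim1$ on $B_j\times B_j$.

The ellipsoid $\Omega=\{y\ |\ |y|^2+|\tp My|^2<\frac14\}$ has volume $\asymp N^{-1}$. Take a maximal family of disjoint translates $y_l+\Omega$ with $|y_l|<\frac12$. They lie in $B_0$, and the sets $y_l+2\Omega$ cover the ball of radius $\frac12$. Their number is therefore $\asymp N$. We keep $L$ of them: only one if $\theta=\frac1{\fp'}$, and all of them otherwise. Set
$$u_{j,l}(y)=\mathbf 1_\Omega(y-j-y_l)\,e^{-iMj\cdot y}.$$
For $x\in B_j$, we have
$$T_Ku_{j,l}(x)=\int_{j+y_l+\Omega}|K(x,y)|\,e^{i(x-j)\cdot\tp My}\,\dd y.$$
The phase differs by at most $\frac12$ from its value at $y=j+y_l$. Hence $|T_Ku_{j,l}|\gtrsim N^{-1}$ on $B_j$.

Let $u=\sum_{j,l}\pm u_{j,l}$, with independent random signs. The supports being disjoint, we have $\|u\|_{L^\fp}\asymp(L\,\#\mathcal J/N)^{1/\fp}$. By Khintchine's inequality, $\mathbb E|T_Ku(x)|\gtrsim L^{1/2}N^{-1}$ on each $B_j$. Since $\mathbb E\|T_Ku\|_{L^\fq}\ge\|\mathbb E|T_Ku|\|_{L^\fq}$, we obtain
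$$\|T_K\|_\pq\gtrsim(\#\mathcal J)^{\frac1\fq-\frac1\fp}\,L^{\frac12-\frac1\fp}\,N^{-\frac1{\fp'}}.$$
For both choices of $L$, this is the required bound.
\end{proof}

The logarithm of the quantity in Theorem \ref{thm:Gauss} is affine on the two triangles of Step 2. The Riesz--Thorin inequality can therefore be reversed.

\begin{corollary}\label{cor:RT}
Let $\fp\le\fq$. Set $\fr=\infty$ if $\frac1\fp+\frac1\fq\le1$, and $\fr=1$ otherwise. Then
$$\|T_K\|_\pq\asymp\|T_K\|_{1\to\infty}^{\delta}\,\|T_K\|_{\fr\to\fr}^{\omega}\,\|T_K\|_{2\to2}^{1-\delta-\omega}.$$
\end{corollary}

We now multiply $K$ by a polynomial. Assume that $\Im\phi$ is positive-definite, and choose real linear coordinates $z$ on $\R^{2n}$ in which $\Im\phi=\frac12|z|^2$. Let $\|\cdot\|_*$ be the $L^2$ norm for the probability measure proportional to $e^{-3|z|^2}\dd z$.

\begin{proposition}\label{prop:poly}
There is $C>1$, depending only on $n$, such that for all $1\le\fp,\fq\le\infty$ and every polynomial $f$ of degree at most $m$,
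\begin{equation}\label{eq:poly}
C^{-1-m}\|f\|_*\le\frac{\|T_{fK}\|_\pq}{\|T_K\|_\pq}\le C^{1+m}\|f\|_*.
\end{equation}
Moreover, if the homogeneous part of degree $m$ of $f$ is $\prod_{j=1}^m(v_j\cdot z)$, with $v_j\in\C^{2n}$, then
\begin{equation}\label{eq:top}
\|f\|_*\ge C^{-m}\sqrt{m!}\,|v_1|\cdots|v_m|.
\end{equation}
\end{proposition}

\begin{proof}
Consider the seminorm $\cN(g)=\|T_{gK}\|_\pq/\|T_K\|_\pq$.

\step{Step 1: Invariances} Translating a kernel, or multiplying it by $e^{i\zeta\cdot z}$ with $\zeta\in\R^{2n}$, amounts to composing the operator with isometries on both sides. By Fourier inversion and the Cauchy--Schwarz inequality, we deduce that for $\psi\in\mathscr S(\R^{2n})$,
\begin{equation}\label{eq:mult}
\cN(\psi g)\lesssim\|\widehat\psi\|_{L^1}\,\cN(g)\lesssim\|\psi\|_{H^{n+1}}\,\cN(g).
\end{equation}
For $z_0\in\R^{2n}$, the quotient $K(z+z_0)/K(z)$ has modulus $e^{-z_0\cdot z-|z_0|^2/2}$ and an affine phase. Thus
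\begin{equation}\label{eq:transl}
\cN\big(g(\cdot-z_0)\big)=\cN\big(g\,e^{-z_0\cdot z-|z_0|^2/2}\big).
\end{equation}
Taking $g=1$, we find that $\cN(e^{\lambda\cdot z})=e^{|\Re\lambda|^2/2}$ for all $\lambda\in\C^{2n}$.

\step{Step 2: Upper bound} Define the Hermite polynomials by
$$\sum_\beta H_\beta(z)\frac{\lambda^\beta}{\beta!}=e^{2\sqrt3\,\lambda\cdot z-\lambda\cdot\lambda}.$$
They are orthogonal for $\|\cdot\|_*$, with $\|H_\beta\|_*^2=2^{|\beta|}\beta!$. The seminorm of the right-hand side is at most $e^{7|\lambda|^2}$. Cauchy's formula on the torus $|\lambda_j|=\sqrt{\beta_j}$ then gives $\cN(H_\beta)\le e^{7|\beta|}\sqrt{\beta!}$. Expanding $f$ on the $H_\beta$ with $|\beta|\le m$, we get $\cN(f)\le e^{7m}(m+1)^n\|f\|_*$.

\step{Step 3: Lower bound} We have $\partial_jH_\beta=2\sqrt3\,\beta_jH_{\beta-e_j}$. By rotation invariance, it follows that for every real unit vector $e$,
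\begin{equation}\label{eq:Bern}
\|e\cdot\nabla f\|_*\le\sqrt{6m}\,\|f\|_*.
\end{equation}
Let $g=|f|^2e^{-3|z|^2}$. The function $\int g(\cdot-z_0)\,\dd z_0$ is constant, equal to $(\pi/3)^n\|f\|_*^2$, and $\cN(1)=1$. Hence, by \eqref{eq:transl} and \eqref{eq:mult},
$$\|f\|_*^2\lesssim\int\cN(\psi_{z_0}f)\,\dd z_0\lesssim\cN(f)\int\|\psi_{z_0}\|_{H^{n+1}}\,\dd z_0,\qquad\psi_{z_0}=\overline f\,e^{-3|z|^2-z_0\cdot z-|z_0|^2/2}.$$
The exponent in $\psi_{z_0}$ is at most $-2|z|^2-\frac14|z_0|^2$. The derivatives of order at most $n+1$ of the exponential are therefore $O(e^{-\frac32|z|^2-\frac18|z_0|^2})$. With \eqref{eq:Bern}, this gives
$$\|\psi_{z_0}\|_{H^{n+1}}\lesssim(1+m)^{\frac{n+1}2}e^{-\frac18|z_0|^2}\|f\|_*,$$
and the lower bound in \eqref{eq:poly} follows.

\step{Step 4: Proof of \eqref{eq:top}} We may assume that no $v_j$ vanishes. One of $\Re v_j$ and $\Im v_j$ has norm at least $|v_j|/\sqrt2$, so the mean of $\log|v_j\cdot e|$ over the real unit sphere is at least $\log|v_j|-C'$, with $C'$ depending only on $n$. Summing over $j$, we find a unit vector $e$ such that $\prod|v_j\cdot e|\ge e^{-C'm}\prod|v_j|$. Now $(e\cdot\nabla)^mf$ is the constant $m!\prod(v_j\cdot e)$. By iterating \eqref{eq:Bern}, its modulus is at most $6^{m/2}\sqrt{m!}\,\|f\|_*$.
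\end{proof}

\section{The Hamiltonian flow}\label{sec:flow}

We call \emph{admissible} any finite product $T=e^{-q_1^w}\cdots e^{-q_l^w}$ with $\Re q_j\ge0$. Its \emph{flow} is the complex symplectic matrix
$$\kappa=e^{-2iF_1}\cdots e^{-2iF_l}=\begin{pmatrix}\kappa_{11}&\kappa_{12}\\\kappa_{21}&\kappa_{22}\end{pmatrix},$$
where $F_j$ is the Hamilton map of $q_j$. We rely on the following part of H\"ormander's calculus.

\begin{proposition}[{\cite[Section 5]{Hor95}, in particular Propositions 5.8, 5.9 and Theorem 5.12}]\label{prop:Hor}
An admissible operator $T$ is continuous on $\mathscr S(\R^n)$ and on $\mathscr S'(\R^n)$, and $\ell^wT=T(\ell\circ\kappa)^w$ for every complex linear form $\ell$. If $\kappa_{12}$ is invertible, the kernel of $T$ is $c\,e^{i\phi}$, where $|c|=(2\pi)^{-n/2}|\det\kappa_{12}|^{-1/2}$ and $\phi(x,y)$ is the quadratic form such that $\kappa(y,-\partial_y\phi)=(x,\partial_x\phi)$.
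\end{proposition}

To $\kappa$ we associate the Hermitian form on $\C^{2n}$
$$\Gamma^\kappa(X)=\frac1{4i}\big(\sigma(\kappa X,\overline{\kappa X})-\sigma(X,\overline X)\big)=\frac12\Im(\xi\cdot\overline x-\eta\cdot\overline y),$$
where $X=(y,\eta)$ and $\kappa X=(x,\xi)$. It satisfies
\begin{equation}\label{eq:cocycle}
\Gamma^{\kappa'\kappa}=\Gamma^\kappa+\Gamma^{\kappa'}\circ\kappa.
\end{equation}
We write $\Gamma_t=\Gamma^{\kappa_t}$ and $R=\Re Q$. Differentiating in $t$ and using $\sigma(X,FX')=-\sigma(FX,X')=QX\cdot X'$, we obtain
\begin{equation}\label{eq:Gram}
\Gamma_t(X)=\int_0^t|R^{\frac12}\kappa_sX|^2\,\dd s,\qquad\Gamma_t(\kappa_t^{-1}X)=\int_{-t}^0|R^{\frac12}\kappa_sX|^2\,\dd s.
\end{equation}
In particular, $\Gamma^\kappa\ge0$ for every admissible operator. This form controls the modulus of the kernel.

\begin{lemma}\label{lem:kernel}
Let $T$ be admissible, and assume that $\Gamma^\kappa$ is positive-definite on $V$. Then $b=|\det\kappa_{12}|$ is nonzero and, for $Z=(x,y)\in\C^{2n}$ and $X=(y,-\partial_y\phi(Z))$,
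\begin{equation}\label{eq:phase}
(\Im\phi'')Z\cdot\overline Z=2\,\Gamma^\kappa(X).
\end{equation}
Consequently, with the notations of Section \ref{sec:Gauss},
$$a_1=\frac{2^n}{b^2}\det\Gamma^\kappa|_V,\qquad a_2=\frac{2^n}{b^2}\det(\Gamma^\kappa\circ\kappa^{-1})|_V,\qquad\det\Im\phi''=\frac{4^n}{b^2}\det\Gamma^\kappa.$$
\end{lemma}

\begin{proof}
If $\kappa_{12}\eta=0$, then $\Gamma^\kappa(0,\eta)=0$, so $\eta=0$. Next,
$$2\,\Gamma^\kappa(X)=\Im(\partial_x\phi\cdot\overline x+\partial_y\phi\cdot\overline y)=\Im(\phi''Z\cdot\overline Z),$$
which is \eqref{eq:phase} because $\phi''$ is symmetric. The determinant of the map $X\mapsto Z=(\kappa_{11}y+\kappa_{12}\eta,y)$ has modulus $b$, which gives the last formula. For $X=(0,\eta)$ we have $Z=(\kappa_{12}\eta,0)$. For $X=\kappa^{-1}(0,\xi)$ we have $Z=(0,-\tp\kappa_{12}\xi)$, since $\kappa$ is symplectic. These two cases give the formulas for $a_1$ and $a_2$.
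\end{proof}

To remove degeneracies, we use the harmonic oscillator $\mathcal H=-\Delta+|x|^2$. The flow of $e^{-\eps\mathcal H}$ is $h_\eps=e^{-2i\eps J}$. For an admissible operator $T$ and $0<\eps\le1$, we set
$$T^\eps=e^{-\eps\mathcal H}Te^{-\eps\mathcal H},\qquad\kappa^\eps=h_\eps\kappa h_\eps,\qquad\Gamma^\eps=\Gamma^{\kappa^\eps}.$$
By \eqref{eq:Gram}, $\Gamma^{h_\eps}\asymp\eps|\cdot|^2$, so $\Gamma^\eps$ is positive-definite by \eqref{eq:cocycle}. The operator $e^{-\eps\mathcal H}$ is a contraction on every $L^\fp$ by Mehler's formula, and $e^{-\eps\mathcal H}u\to u$ in $\mathscr S$ for $u\in\mathscr S$. Therefore, for every operator $A$ which is continuous on $\mathscr S$,
\begin{equation}\label{eq:limit}
\|A\|_\pq=\lim_{\eps\to0}\|e^{-\eps\mathcal H}Ae^{-\eps\mathcal H}\|_\pq\quad\text{in }[0,\infty].
\end{equation}

We turn to short times. Since $F=i\Im F+JR$, an induction shows that
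\begin{equation}\label{eq:FImF}
F^jX=(i\Im F)^jX\qquad\text{for }X\in S_{k-1}\text{ and }0\le j\le k.
\end{equation}
In particular, $\kappa_s=e^{2s\Im F}$ on $S$. For a subspace $E\subset\R^{2n}$, let $E_k$ be the orthogonal complement of $E\cap S_k$ in $E\cap S_{k-1}$. Then $E=E_0\oplus\dots\oplus E_{k_0}\oplus(E\cap S)$, and we denote by $X_k$ the component of $X$ in $E_k$.

\begin{lemma}\label{lem:Gram}
Let $E=V$ or $E=\R^{2n}$. For $0<t\le t_0$ and all $X$ in the complexification of $E$,
$$\Gamma_t(X)\asymp\Gamma_t(\kappa_t^{-1}X)\asymp\sum_{k=0}^{k_0}t^{2k+1}|X_k|^2.$$
Moreover, for $T=e^{-tq^w}$ and $0<\eps\le t^{2k_0+1}$,
\begin{equation}\label{eq:Geps}
\Gamma^\eps\asymp\Gamma^\eps\circ(\kappa^\eps)^{-1}\asymp\Gamma_t+\eps|\cdot|^2,\qquad\det\Gamma^\eps|_E\asymp t^{\fd(E)}\,\eps^{\dim(E\cap S)}.
\end{equation}
\end{lemma}

\begin{proof}
The map $R^{1/2}\kappa_s$ vanishes on $S$. By \eqref{eq:FImF} and Taylor's formula, we have for $|s|\le t$
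$$R^{\frac12}\kappa_sX=\sum_{k=0}^{k_0}\frac{(2s)^k}{k!}R^{\frac12}(\Im F)^kX_k+O\Big(t\sum_{k=0}^{k_0}t^k|X_k|\Big).$$
The map $R^{1/2}(\Im F)^k$ is injective on $E_k$, and the monomials are linearly independent in $L^2(0,1)$ and in $L^2(-1,0)$. After rescaling, the squared $L^2$ norm of the main term on $(0,t)$ or $(-t,0)$ is thus $\asymp\sum t^{2k+1}|X_k|^2$. That of the remainder is smaller by a factor $O(t^2)$. The first claim follows from \eqref{eq:Gram}.

By \eqref{eq:cocycle}, $\Gamma^\eps(X)\asymp\Gamma_t(h_\eps X)+\eps|X|^2$. Together with the first claim, this also gives $\Gamma^\eps((\kappa^\eps)^{-1}X)\asymp\Gamma_t(h_\eps^{-1}X)+\eps|X|^2$. Since $\Gamma_t^{1/2}$ is a seminorm and $h_\eps^{\pm1}=I+O(\eps)$, both quantities are comparable to $\Gamma_t(X)+\eps|X|^2$. On $E$, this last form is comparable to a diagonal one, with eigenvalue $t^{2k+1}$ on $E_k$ and $\eps$ on $E\cap S$. This gives the determinant.
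\end{proof}

\begin{remark}\label{rem:alltimes}
Assume that $S\cap V=\{0\}$. The two forms in \eqref{eq:Gram} are positive-definite on $V$ for small $t$, hence for all $t>0$ by monotonicity. By Lemma \ref{lem:kernel}, Theorem \ref{thm:Gauss} and Corollary \ref{cor:RT} then apply to $e^{-tq^w}$ for every $t>0$, with constants depending only on $n$.
\end{remark}

\section{Gains of integrability}\label{sec:gains}

In this section, we prove \eqref{eq:main0} and Theorems \ref{thm:region} and \ref{thm:wellposed}. We take $T=e^{-tq^w}$, with $0<t\le t_0$ and $0<\eps\le t^{2k_0+1}$, and we set
$$b=|\det\kappa^\eps_{12}|,\qquad\gamma_V=\det\Gamma^\eps|_V,\qquad\gamma=\det\Gamma^\eps.$$

\begin{proposition}\label{prop:ratios}
For all $1\le\fp,\fq\le\infty$,
$$\|T^\eps\|_\pq\asymp\Big(\frac1b\Big)^{\frac{\delta_+}2}\Big(\frac b{\gamma_V}\Big)^{\frac\omega2}\Big(\frac{\gamma_V}\gamma\Big)^{\frac{\delta_-}2}.$$
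\end{proposition}

\begin{proof}
By Proposition \ref{prop:Hor}, Lemma \ref{lem:kernel} and \eqref{eq:Geps}, the kernel of $T^\eps$ satisfies
$$|c|\asymp b^{-\frac12},\qquad a_1\asymp a_2\asymp\frac{\gamma_V}{b^2},\qquad W^2\asymp\frac{\gamma_V^2}{b^2\gamma}.$$
The semigroups are contractive and strongly continuous on $L^2$, so $\frac12\le\|T^\eps\|_{2\to2}\le1$ if $t_0$ is small. Theorem \ref{thm:Gauss} with $\fp=\fq=2$ thus forces $N\asymp b/\gamma_V$. For general exponents, since $\frac1\fq+\frac1{\fp'}=1-\delta$, the same theorem gives
$$\|T^\eps\|_\pq\asymp b^{-\frac\delta2}\Big(\frac b{\gamma_V}\Big)^{\frac{1-\delta}2-\theta}\Big(\frac{\gamma_V^2}{b^2\gamma}\Big)^{\frac{\delta_-}2}.$$
We conclude by using $\delta=\delta_+-\delta_-$ and $1-\delta-2\theta=\omega+\delta_-$.
\end{proof}

\begin{lemma}\label{lem:ratios}
Let $(\varrho,\mu)$ be one of the pairs $(1/b,\mu_+)$, $(b/\gamma_V,\mu_0)$, $(\gamma_V/\gamma,\mu_-)$, and fix $0<t\le t_0$. If $\mu=\infty$, then $\varrho\to\infty$ as $\eps\to0$. If $\mu<\infty$, then $\varrho\asymp t^{-\mu}$ for all $\eps$ below a threshold depending on $t$, with constants independent of $t$. Moreover, $\mu_0\ge0$, and $r=n-\dim(S\cap V)$ when $S\cap V$ is stable.
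\end{lemma}

\begin{proof}
For the first pair, it suffices to note that $b\to|\det\kappa_{12}(t)|$. For the third one, \eqref{eq:Geps} gives
$$\gamma_V/\gamma\asymp t^{\fd(V)-\fd(\R^{2n})}\,\eps^{\dim(S\cap V)-\dim S}.$$
It remains to study $b/\gamma_V$. We set $d=\dim(S\cap V)$.

\step{Step 1: A matrix with a definite imaginary part} Let $D_\eps\ge0$ be the square root of the matrix of $\Gamma^\eps|_V$, and let $M_\eps=(\kappa^\eps_{22})^*\kappa^\eps_{12}$. We also allow $\eps=0$ in these two definitions. By definition of $\Gamma^\eps$, we have $\Im(M_\eps\eta\cdot\overline\eta)=-2\Gamma^\eps(0,\eta)$, that is,
\begin{equation}\label{eq:ImM}
M_\eps-M_\eps^*=-4iD_\eps^2.
\end{equation}
For $\eps>0$, the matrix $D_\eps^{-1}M_\eps D_\eps^{-1}+2iI$ is thus Hermitian, and all the singular values of $D_\eps^{-1}M_\eps D_\eps^{-1}$ are at least $2$. Since $\kappa^\eps_{22}=I+O(t)$, their product is comparable to $b/\gamma_V$. Hence
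\begin{equation}\label{eq:sing}
2\le\|D_\eps^{-1}M_\eps D_\eps^{-1}\|\lesssim b/\gamma_V.
\end{equation}

\step{Step 2: $S\cap V$ is not stable} As $S$ is stable, there is $X=(0,\eta)\in S\cap V$ such that $(\Im F)X\notin V$. Since $\kappa_tX=X+2t(\Im F)X+O(t^2)$, we have $\kappa_{12}(t)\eta\neq0$ for $0<t\le t_0$. As $\eps\to0$, we get $M_\eps\eta\to M_0\eta\neq0$, whereas $D_\eps\eta\to0$ and $D_\eps$ stays bounded. By \eqref{eq:sing}, $b/\gamma_V\to\infty$.

\step{Step 3: $S\cap V$ is stable} Now $\kappa_t$ preserves $S\cap V$, so $M_0$ vanishes on this space. The kernel of $D_0$ is exactly $S\cap V$, by Lemma \ref{lem:Gram}. In view of \eqref{eq:ImM}, $M_0^*$ also vanishes on $S\cap V$. In the decomposition of $V$ into $S\cap V$ and its orthogonal complement, we therefore have
$$M_0=\begin{pmatrix}0&0\\0&M'\end{pmatrix},\qquad M_\eps=\begin{pmatrix}M''_\eps&O(\eps)\\O(\eps)&M'+O(\eps)\end{pmatrix},\qquad M''_\eps=O(\eps),$$
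and $M'$ is invertible by \eqref{eq:ImM}. It follows that $\kappa_{12}(t)$ has rank $n-d$, so $r=n-d$. Furthermore, $|\det M'|$ is comparable to the product of the nonzero singular values of $\kappa_{12}(t)$. By the Cauchy--Binet formula, the square of this product is the sum of the squared moduli of the $r\times r$ minors. Thus $|\det M'|\asymp t^\nu$.

By \eqref{eq:ImM} and \eqref{eq:Geps}, $|M_\eps''\eta\cdot\overline\eta|\gtrsim\eps|\eta|^2$ on $S\cap V$. All the singular values of $M_\eps''$ are therefore $\asymp\eps$. For fixed $t$, the Schur complement of the lower right block is $M''_\eps+O_t(\eps^2)$. For $\eps$ small enough, we deduce that
$$b\asymp|\det M_\eps|\asymp\eps^d\,t^\nu.$$
Since $\gamma_V\asymp\eps^dt^{\fd(V)}$, we obtain $b/\gamma_V\asymp t^{-\mu_0}$. Finally, \eqref{eq:sing} shows that $\mu_0\ge0$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main0}]
Let $\eps\to0$ in Proposition \ref{prop:ratios}, using \eqref{eq:limit} and Lemma \ref{lem:ratios}. Each of the three ratios stays bounded away from zero. The limit is therefore infinite if $\alpha_{\fp,\fq}=\infty$, and comparable to $t^{-\alpha_{\fp,\fq}}$ otherwise.
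\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:region}]
By \eqref{eq:main0}, we have to find when $\alpha_{\fp,\fq}<\infty$. If $S\cap V$ is stable, then $\mu_0$ is finite, $\mu_+$ is finite if and only if $S\cap V=\{0\}$ (Lemma \ref{lem:ratios}), and $\mu_-$ is finite if and only if $S\subset V$. This gives the first four lines. If $S\cap V$ is not stable, then $S\not\subset V$, so $\mu_0=\mu_-=\infty$. We then need $\delta_-=\omega=0$, that is, $\fp\le2$ and $\fq=\fp'$. If moreover $\det\kappa_{12}\equiv0$, we also need $\delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wellposed}]
We have $\alpha_{\fp,\fp}=\mu_0|\frac1\fp-\frac12|$. By the semigroup property, $(i)$ and $(ii)$ are both equivalent to $\mu_0=0$. Set $|\eta|_t=\Gamma_t(0,\eta)^{1/2}$, and note that $|\overline\eta|_t\asymp|\eta|_t$ by Lemma \ref{lem:Gram}. We show that $(iii)$ and $\mu_0=0$ are both equivalent to the estimate
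\begin{equation}\label{eq:sector}
|\kappa_{12}(t)\eta\cdot\eta'|\lesssim|\eta|_t\,|\eta'|_t,\qquad\eta,\eta'\in\C^n,\ 0<t\ll1.
\end{equation}

\step{Step 1: Equivalence with $(iii)$} The left-hand side of \eqref{eq:sector} is $|\sigma(\kappa_tX,X')|$, with $X=(0,\eta)$ and $X'=(0,\eta')$. By Lemma \ref{lem:Gram}, bilinearity and analyticity, \eqref{eq:sector} holds if and only if
$$\sigma(\kappa_tX,X')=O(t^{j+k+1})\qquad\text{for all }j,k\ge0,\ X\in V\cap S_{j-1},\ X'\in V\cap S_{k-1}.$$
This means that $\sigma(F^mX,X')=0$ for $m\le j+k$. Write $m=m_1+m_2$ with $m_1\le j$ and $m_2\le k$. Both $F$ and $\Im F$ are skew-symmetric with respect to $\sigma$, so \eqref{eq:FImF} gives
$$\sigma(F^mX,X')=(-1)^{m_2}\sigma(F^{m_1}X,F^{m_2}X')=i^m\sigma\big((\Im F)^mX,X'\big).$$

\step{Step 2: Equivalence with $\mu_0=0$} Assume \eqref{eq:sector}. Since $\kappa^\eps_{12}=\kappa_{12}(t)+O(\eps)$ and $|D_\eps\eta|^2\asymp|\eta|_t^2+\eps|\eta|^2$, the matrix $D_\eps^{-1}\kappa_{12}^\eps D_\eps^{-1}$ is uniformly bounded. Its determinant has modulus $b/\gamma_V$, so $\mu_0=0$ by Lemma \ref{lem:ratios}.

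Conversely, assume that $\mu_0=0$. By Lemma \ref{lem:ratios} and \eqref{eq:sing}, we obtain in the limit $\eps\to0$
\begin{equation}\label{eq:sector2}
|\kappa_{12}(t)\eta\cdot\overline{\kappa_{22}(t)\eta'}|\lesssim|\eta|_t\,|\eta'|_t.
\end{equation}
As $\Gamma_t\lesssim t|\cdot|^2$ and $\kappa_{22}(t)=I+O(t)$, this implies $|\kappa_{12}(t)\eta|\lesssim t^{1/2}|\eta|_t$. Then Lemma \ref{lem:Gram} gives
$$|\eta|_t\asymp\Gamma_t\big(\kappa_{12}(t)\eta,\kappa_{22}(t)\eta\big)^{\frac12}\lesssim|\kappa_{22}(t)\eta|_t+t\,|\eta|_t.$$
For small $t$, we deduce that $|\eta|_t\lesssim|\kappa_{22}(t)\eta|_t$. Replacing $\eta'$ by $\kappa_{22}(t)^{-1}\overline{\eta'}$ in \eqref{eq:sector2} yields \eqref{eq:sector}.
\end{proof}

\section{Local smoothing effects}\label{sec:smooth}

We first transfer Proposition \ref{prop:poly} to admissible operators.

\begin{proposition}\label{prop:transfer}
There is $C>1$, depending only on $n$, with the following properties. Let $T\neq0$ be admissible with flow $\kappa$, let $\ell_1,\dots,\ell_m$ be complex linear forms, and let $P=\ell_1^w\cdots\ell_m^w$.
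\begin{enumerate}
\item[$(i)$] If $\|T\|_\pq$ and $\|PT\|_{2\to2}$ are finite, then
$$\|PT\|_\pq\le C^{1+m}\,\frac{\|PT\|_{2\to2}}{\|T\|_{2\to2}}\,\|T\|_\pq.$$
\item[$(ii)$] If $X_1,\dots,X_m\in\C^{2n}$ satisfy $\Gamma^\kappa(X_j)\le1$ and $\ell_j(\kappa X_j)\neq0$, then, in $[0,\infty]$,
$$\|PT\|_\pq\ge C^{-1-m}\sqrt{m!}\ \|T\|_\pq\prod_{j=1}^m|\ell_j(\kappa X_j)|.$$
\end{enumerate}
\end{proposition}

\begin{proof}
Set $\ell_{j,\eps}=\ell_j\circ h_\eps^{-1}$. By Proposition \ref{prop:Hor},
$$e^{-\eps\mathcal H}PTe^{-\eps\mathcal H}=\ell_{1,\eps}^w\cdots\ell_{m,\eps}^w\,T^\eps.$$
By Lemma \ref{lem:kernel}, $T^\eps$ has a kernel $K=c\,e^{i\phi}$ with $\Im\phi$ positive-definite. The operator above thus has kernel $fK$, where $f$ is a polynomial of degree at most $m$. We apply \eqref{eq:poly} with the exponents $(\fp,\fq)$ and $(2,2)$, and we eliminate $\|f\|_*$. Letting $\eps\to0$ with \eqref{eq:limit} proves $(i)$.

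The homogeneous part of degree $m$ of $f$ is the product of the linear forms $\ell_{j,\eps}(x,\partial_x\phi)$, which we write as $v_j\cdot z$. Let $z_j\in\C^{2n}$ be the coordinates of the point $Z$ associated with $X_j$ in Lemma \ref{lem:kernel}, applied to $T^\eps$. By \eqref{eq:phase}, $|z_j|^2=2\Gamma^\eps(X_j)\le4$ for small $\eps$. Moreover,
$$v_j\cdot z_j=\ell_{j,\eps}(\kappa^\eps X_j)=\ell_j(\kappa h_\eps X_j)\underset{\eps\to0}{\longrightarrow}\ell_j(\kappa X_j).$$
Hence $\liminf|v_j|\ge\frac12|\ell_j(\kappa X_j)|$. Assertion $(ii)$ now follows from \eqref{eq:poly}, \eqref{eq:top} and \eqref{eq:limit}.
\end{proof}

We also need the following $L^2$ estimate of Alphonse and Bernier.

\begin{theorem}[{\cite[Theorem 2.6]{AB21a}}]\label{thm:L2}
There are $C>1$ and $t_1>0$ such that for all $m\ge1$, $Y_1,\dots,Y_m\in S^\perp$ and $0<t<t_1$,
$$\|Y_1^w\cdots Y_m^we^{-tq^w}\|_{2\to2}\le C^m\sqrt{m!}\ \prod_{j=1}^m|Y_j|\,t^{-k_{Y_j}-\frac12}.$$
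\end{theorem}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
The upper bound in \eqref{eq:main} is empty if the exponent is infinite. Otherwise, it follows from Proposition \ref{prop:transfer}$(i)$, Theorem \ref{thm:L2} and \eqref{eq:main0}.

For the lower bound, let $Y\in\mathcal Y$. If $k_Y<\infty$, there is $X_Y\in S_{k_Y-1}$ such that $Y\cdot X_Y=1$. By Lemma \ref{lem:Gram}, the vector $X=\lambda\,\kappa_t^{-1}X_Y$ satisfies $\Gamma_t(X)\le1$ for some $\lambda\asymp t^{-k_Y-1/2}$, and $Y\cdot\kappa_tX=\lambda$. If $k_Y=\infty$, we can take $X_Y\in S$, and then $\lambda$ can be arbitrarily large. We conclude with Proposition \ref{prop:transfer}$(ii)$ and \eqref{eq:main0}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:local}]
Note that $S\cap V=\{0\}$, so that $\alpha_{\fp,\fq}$ and $\alpha_{\fp,\fp}$ are finite for the exponents considered.

\step{Step 1: Upper bound} Let $g_j=(Gx)_j$ and $\Pi_j=D_{x_j}-g_j$. Then $\Pi_j=Y_j^w$ with $Y_j\perp S_k$, so $k_{Y_j}\le k$. The commutators $[\Pi_j,g_l]=-iG_{lj}$ are constants. We expand
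$$D_{x_{j_1}}\cdots D_{x_{j_m}}=(\Pi_{j_1}+g_{j_1})\cdots(\Pi_{j_m}+g_{j_m})$$
and move the functions $g_j$ to the left. Each resulting term is a product of $a$ commutators, $m-2a-s$ functions $g_j$ and $s$ operators $\Pi_j$, in this order. It is determined by the role given to each of the $m$ positions, with at most $3^m$ choices, and by a pairing of $2a$ positions, with at most $(2a-1)!!\le\sqrt{(2a)!}$ choices. For $t\le t_0$, by \eqref{eq:main}, the contribution of such a term to $\|\langle Gx\rangle^{-m}\partial_{j_1}\cdots\partial_{j_m}e^{-tq^w}u\|_{L^\fq}$ is at most
$$C^{1+m}\sqrt{s!}\ t^{-(k+\frac12)m-\alpha_{\fp,\fq}}\,\|u\|_{L^\fp}.$$
Since $(2a)!\,s!\le m!$, summing over the terms and over the $n^m$ choices of $(j_1,\dots,j_m)$ proves \eqref{eq:local} for $t\le t_0$. If $t_0<t\le1$, we write $e^{-tq^w}$ as a product of boundedly many factors with times in $[t_0/2,t_0]$. We apply \eqref{eq:local} to the leftmost factor and the $L^\fp\to L^\fp$ bound to the others.

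\step{Step 2: Lower bound} Let $T=e^{-tq^w}$ and $T'=e^{-|x|^2}T$. The operator $T'$ is admissible. Its flow $\kappa'$ is $\kappa_t$ followed by the map $(x,\xi)\mapsto(x,\xi+2ix)$, which fixes $V$. Take a unit vector $(0,\eta)\in S_{k_V-1}\cap V$, and set $\ell(x,\xi)=\eta\cdot(\xi-2ix)$, so that
$$e^{-|x|^2}(\eta\cdot D_x)^mT=(\ell^w)^mT'.$$
For $X=\kappa_t^{-1}(0,\eta)$, we have $\ell(\kappa'X)=1$ and, by \eqref{eq:cocycle} and Lemma \ref{lem:Gram}, $\Gamma^{\kappa'}(X)=\Gamma_t(X)\lesssim t^{2k_V+1}$. Moreover, $e^{x\cdot x}\langle Gx\rangle^{-m}$ is bounded below by a positive constant depending on $m$. By Proposition \ref{prop:transfer}$(ii)$, the supremum in the statement is therefore at least
$$c_m\,t^{-(k_V+\frac12)m}\,\|T'\|_\pq.$$
Testing against a fixed Gaussian and using strong continuity in $L^2$, we see that all the Lebesgue norms of $T'$ are $\gtrsim1$ for small $t$. This gives the first lower bound.

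For the second one, we apply Corollary \ref{cor:RT} to $T$ and $T'$, which is allowed by Remark \ref{rem:alltimes}. Their kernels have the same $c$ and the same $A_2$. By Theorem \ref{thm:Gauss}, their norms $1\to\infty$ are comparable, and so are their norms $\infty\to\infty$. Their norms $2\to2$ are $\asymp1$, as are their norms $1\to1$ if $\mu_0=0$. In the cases stated, we thus have $\|T'\|_\pq\asymp\|T\|_\pq\asymp t^{-\alpha_{\fp,\fq}}$.
\end{proof}

\begin{thebibliography}{HPV17}

\bibitem[AB21a]{AB21a}
{\sc P. Alphonse, J. Bernier},
\emph{Polar decomposition of semigroups generated by non-selfadjoint quadratic differential operators and regularizing effects}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 56 (2023), arXiv:1909.03662.

\bibitem[AB21b]{AB21b}
{\sc P. Alphonse, J. Bernier},
\emph{Gains of integrability and local smoothing effects for quadratic evolution equations}, arXiv:2111.11254.

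\bibitem[Gia24]{Gia24}
{\sc G. Giacchi},
\emph{Boundedness of metaplectic operators within $L^p$ spaces, applications to pseudodifferential calculus, and time-frequency representations}, arXiv:2405.09378.

\bibitem[GRT26]{GRT26}
{\sc G. Giacchi, L. Rodino, D. Tramontana},
\emph{The metaplectic semigroup and its applications to time-frequency analysis and evolution operators}, arXiv:2601.22252.

\bibitem[HP09]{HP09}
{\sc M. Hitrik, K. Pravda-Starov},
\emph{Spectra and semigroup smoothing for non-elliptic quadratic operators}, Math. Ann. 344 (2009), 801--846.

\bibitem[HPV17]{HPV17}
{\sc M. Hitrik, K. Pravda-Starov, J. Viola},
\emph{Short-time asymptotics of the regularizing effect for semigroups generated by quadratic operators}, Bull. Sci. Math. 141 (2017), 615--675.

\bibitem[Hor95]{Hor95}
{\sc L. H\"ormander},
\emph{Symplectic classification of quadratic forms, and general Mehler formulas}, Math. Z. 219 (1995), 413--449.

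\bibitem[LP94]{LP94}
{\sc E. Lanconelli, S. Polidoro},
\emph{On a class of hypoelliptic evolution operators}, Rend. Sem. Mat. Univ. Politec. Torino 52 (1994), 29--63.

\bibitem[Lie90]{Lie90}
{\sc E. H. Lieb},
\emph{Gaussian kernels have only Gaussian maximizers}, Invent. Math. 102 (1990), 179--208.

\bibitem[Sei88]{Sei88}
{\sc T. I. Seidman},
\emph{How violent are fast controls?}, Math. Control Signals Systems 1 (1988), 89--95.

\bibitem[Vio17]{Vio17}
{\sc J. Viola},
\emph{The elliptic evolution of non-self-adjoint degree-2 Hamiltonians}, arXiv:1701.00801.

\bibitem[Whi22]{Whi22}
{\sc F. White},
\emph{$L^p$-bounds for semigroups generated by non-elliptic quadratic differential operators}, J. Spectr. Theory 12 (2022), 1295--1315.

\end{thebibliography}

\end{document}
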